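\documentclass[10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\rad}{\operatorname{rad}}
\newcommand{\im}{\operatorname{im}}
\renewcommand{\labelenumi}{(\roman{enumi})}

\title{On non-distributive minimal representation-infinite algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a simpler proof of Bongartz's classification of the non-distributive minimal representation-infinite algebras over an algebraically closed field. The socle of such an algebra is a plane, and its quiver is found by sorting the points according to lines in this plane. Both implications are proved without coverings, tame concealed algebras or the finiteness criterion.
\end{abstract}

\section{Introduction}

Let $k$ be an algebraically closed field. All algebras are basic, associative and finite-dimensional over $k$. Modules are finite-dimensional left modules, viewed as representations of a quiver with relations, and paths are composed from right to left. An algebra is \emph{minimal representation-infinite} if it has infinitely many isomorphism classes of indecomposable modules while each proper quotient has only finitely many. It is \emph{distributive} if its two-sided ideals form a distributive lattice.

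That non-distributive algebras are representation-infinite has been known since the work of Jans \cite{Jans} in 1957. Minimal representation-infinite algebras later became a central tool in the work on multiplicative bases \cite{BGRS} and on the second Brauer--Thrall conjecture \cite{Bautista}. Those with a preprojective component were determined by Happel and Vossieck \cite{HV}, the special biserial ones by Ringel \cite{Ringel}, and the non-distributive ones by Bongartz \cite{Bo}. Mousavand \cite{Mou} has applied the last classification to $\tau$-tilting theory.

Bongartz's list has five families. Each quiver has two distinguished points $a\neq z$, and the paths and cycles named below meet only at the named points. An \emph{arm} is a path from $a$ to $z$ whose interior points lie on no other arrow.

\begin{description}
\item[$\mathsf A(p,q)$] has two arms with $p\geq0$ and $q\geq0$ interior points, and no relation.
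\item[$\mathsf B(p,q)$] has three arms with $p$, $q$ and $1$ interior points, where $p\geq q=1$ or $4\geq p\geq q=2$. The sum of the arms is zero.
\item[$\mathsf C(p)$] has arrows $u:a\to b$ and $v:b\to z$ and an oriented cycle $\rho=\rho_p\cdots\rho_1$ at $b$, where $p\geq1$. The relation is $\rho_1\rho_p=0$.
\item[$\mathsf D(p,q)$] arises from $\mathsf C(p)$ by adding an arm $\delta$ with $q\geq1$ interior points and the relation $\delta=vu$.
\item[$\mathsf E(p,q,r)$] has an oriented cycle $\alpha=\alpha_q\cdots\alpha_1$ at $a$, an arm $\beta=\beta_r\cdots\beta_1$ and an oriented cycle $\gamma=\gamma_p\cdots\gamma_1$ at $z$, where $p,q,r\geq1$. The relations are $\alpha_1\alpha_q=\gamma_1\gamma_p=\gamma_1\beta\alpha_q=0$.
\end{description}

In the first four families $a$ is a source and $z$ is a sink. The \emph{glued version} of such an algebra is obtained by identifying $a$ with $z$ and declaring all paths of length two through the new point to be zero.

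\begin{theorem}[Bongartz]\label{main}
The non-distributive minimal representation-infinite basic algebras over $k$ are, up to isomorphism, exactly the algebras of the five families and the glued versions of those of the first four.
\end{theorem}

The only earlier proof we know is the original one in \cite{Bo}. It follows paths arrow by arrow and excludes the possible branchings case by case, mostly inside Galois coverings. For the minimality of the listed algebras it uses the theory of tame concealed algebras and, for $\mathsf C(p)$ and $\mathsf D(p,q)$, it refers to the finiteness criterion of \cite{Criterion}.

Our proof compares points instead of paths. The socle $S$ of the algebra is a plane, and we attach a line $\ell(x)\subset S$ to each point $x\neq a,z$ that is not on the arm of $\mathsf E(p,q,r)$. Two such points have the same line exactly when there is a non-zero morphism between them (lemma \ref{lines}). This one statement produces the arms and the cycles in the first four families and both cycles in the fifth. The remaining exclusions use a graph test and the cross ratio of four lines. For the minimality we split the modules directly, and one partially ordered set settles the hardest case.

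Several ingredients are not new. From \cite{Bo} we take the subdivision into three types, the prolongation of morphisms into the socle, the use of small full subcategories, the three classes of points in type 3 and the words thin, thick and suspicious. Most of the small configurations that we exclude are also excluded there, by other means. The graph test goes back to Jans \cite{Jans} and Yoshii \cite{Yoshii}, the facts on uniserial bimodules to Jans and Kupisch \cite{Kupisch}, the separation of nodes to Mart\'{\i}nez-Villa \cite{Martinez}, and the removal of a projective-injective module to Drozd and Kirichenko \cite{DK}. We prove all of these as far as we need them. Beyond elementary module theory we only quote the three classical theorems stated in section \ref{conventions}.

Section 2 divides the algebras into three types, reduces type 1 to type 2 and introduces the lines. Types 2 and 3 are treated in sections 3 and 4. Theorem \ref{main} is the combination of lemma \ref{glue} with propositions \ref{subdivision}, \ref{type2} and \ref{type3}.

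\section{The three types}

\subsection{Conventions and quoted results}\label{conventions}

We regard an algebra $A$ as a category whose objects are the points of its quiver. We put $A(x,y)=e_yAe_x$ and $R_x=A(x,x)$. The radical is $N$, and $S=\{w\in A: Nw=wN=0\}$ is the two-sided socle; it meets every non-zero ideal. A subbimodule of the $R_y$-$R_x$-bimodule $A(x,y)$ is the intersection of $A(x,y)$ with the ideal it generates. A product of subspaces means the span of the products, and $f\sim g$ means that $f$ and $g$ are non-zero and proportional. Dual statements are obtained by passing to the opposite algebra.

Three elementary facts are used without further comment.
\begin{itemize}
\item A full subcategory $eAe$ of a representation-finite algebra is representation-finite, because every $eAe$-module has the form $eM$.
\item For two chains of subspaces of a vector space there is a basis such that each member of either chain is spanned by basis vectors. In particular every subspace has a complement \emph{compatible} with a given chain: each member is the sum of its intersections with the subspace and the complement.
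\item A full additive functor sends an indecomposable module to an indecomposable object or to zero. Indecomposables with isomorphic non-zero images are isomorphic. Both facts hold because the endomorphism rings are local.
\end{itemize}

We quote the following theorems.
\begin{description}
\item[Gabriel \cite{Gabriel}.] A quiver is representation-finite if its graph is a disjoint union of Dynkin diagrams. Otherwise it has infinitely many isomorphism classes of representations with some fixed dimension vector.
\item[Kleiner \cite{Kleiner}.] A finite poset has only finitely many indecomposable representations by subspaces if and only if it has no full subposet $(1,1,1,1)$, $(2,2,2)$, $(1,3,3)$, $(1,2,5)$ or $(\mathrm N,4)$. The notation indicates disjoint unions of chains with the given numbers of elements and of the zigzag $\mathrm N$ with four elements. The last four posets contain $(1,2,2)$.
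\item[Butler and Ringel \cite{BR}.] A string algebra with only finitely many strings is representation-finite.
\end{description}

\subsection{Two tests for infinite type}

A finite family of morphisms $f_i:x_i\to y_i$ in $N$ is \emph{irredundant} if no member lies in the ideal generated by the others. Its \emph{graph} has two vertices $x,x^*$ for each point $x$ and an arrow $x_i\to y_i^*$ for each $i$.

\begin{lemma}\label{jans}
Let $J$ be the ideal generated by an irredundant family whose graph is not a disjoint union of Dynkin diagrams. Then $A/(NJ+JN)$ is representation-infinite.
\end{lemma}

\begin{proof}
By Nakayama's lemma the $f_i$ are linearly independent modulo $NJ+JN$, so we may assume $NJ=JN=0$. A representation $Y$ of the graph, with linear maps $Y_i$, defines a map of projective right modules
\[
\varphi_Y=\sum_i Y_i\otimes f_i:\ \bigoplus_x Y(x)\otimes e_xA\longrightarrow\bigoplus_y Y(y^*)\otimes e_yA .
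\]
Suppose that $Y$ and $Y'$ have the same dimension vector and that the cokernels are isomorphic. By the uniqueness of projective covers and Krull--Schmidt, $\varphi_{Y'}=g\varphi_Yh$ for automorphisms $g,h$. As $N$ annihilates the $f_i$ on both sides, only the classes of $g$ and $h$ modulo $N$ matter, and these classes give an isomorphism $Y\cong Y'$. Gabriel's theorem now yields infinitely many non-isomorphic modules of bounded dimension.
\end{proof}

For the second test we fix a plane $V$. The letters $L_1,\dots,L_4$ always denote four distinct lines in $V$. The cross ratio shows that such quadruples form infinitely many $GL(V)$-orbits. So an algebra is representation-infinite if we can attach to each quadruple a module of fixed dimension whose isomorphism class determines the orbit. We write $V\oplus\epsilon V$ for the free module $k[\epsilon]/(\epsilon^2)\otimes V$.

\begin{lemma}\label{fork}
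The algebra given by two arrows $y\leftarrow x\to y'$, a loop $\epsilon$ at $x$ and the relation $\epsilon^2=0$ is representation-infinite.
\end{lemma}

\begin{proof}
Put $X=V\oplus\epsilon V$ at $x$, and let the arrows be the projections with kernels $Z=L_1\oplus\epsilon L_2$ and $Z'=L_3\oplus\epsilon L_4$. The four lines reappear in the plane $\epsilon X$ as $\epsilon Z$, $Z\cap\epsilon X$, $\epsilon Z'$ and $Z'\cap\epsilon X$.
\end{proof}

\subsection{The socle and the subdivision}

\begin{proposition}\label{subdivision}
Let $A$ be non-distributive and minimal representation-infinite. Then there are points $a,z$ with the following properties.
\begin{enumerate}
\item $S$ is a plane in $N\cap A(a,z)$.
\item $A(y,z)fA(a,x)\neq0$ for each non-zero $f:x\to y$.
\item The bimodules $A(x,y)$ with $(x,y)\neq(a,z)$ are uniserial, and so is $A(a,z)/\ell$ for each line $\ell\subset S$.
\item One of three cases occurs.
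\begin{description}
\item[Type 1.] $a=z$ and $Ne_aN=0$.
\item[Type 2.] $a\neq z$, $A(a,z)=S$, $a$ is a source and $z$ is a sink.
\item[Type 3.] $a\neq z$, $A(z,a)=0$, $R_a=k[\alpha]$ and $R_z=k[\gamma]$ with $\alpha^2=\gamma^2=0$, and $A(a,z)$ has a basis $\beta,\beta\alpha,\gamma\beta$ whose last two members span $S$.
\end{description}
\end{enumerate}
\end{proposition}

\begin{proof}
A bimodule $e_y\Lambda e_x$ that is not uniserial has a radical layer of dimension at least two. It therefore contains an irredundant pair, whose graph is the Kronecker quiver. By lemma \ref{jans} this does not happen in a representation-finite algebra $\Lambda$.

If all $A(x,y)$ were uniserial, the ideal lattice of $A$ would embed into a product of chains and be distributive. So some $A(a,z)$ contains an irredundant pair. By lemma \ref{jans} and minimality this pair spans a plane $J\subseteq S$. A complement of $J$ in the semisimple bimodule $S$ is an ideal, and the quotient by it is still representation-infinite. Hence $S=J$. This proves (i). Part (ii) holds because $AfA$ meets $S$, and (iii) because $A/\ell$ is representation-finite.

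For (iv), note that each non-zero subbimodule of $A(a,z)$ contains a line of $S$. Also, a local algebra whose radical $\mathfrak m$ satisfies $\dim\mathfrak m/\mathfrak m^2\leq1$ is a truncated polynomial ring. So for $a\neq z$ we can write $R_a=k[\alpha]$ and $R_z=k[\gamma]$ with nilpotent $\alpha,\gamma$.

Suppose that $a\neq z$ and that the bimodule $A(a,z)$ is semisimple. Then $A(a,z)=S$ by (iii). By (ii) every radical morphism ending in $a$ or starting in $z$ is zero. This is type 2.

In the other cases we view $A(a,z)$ as a local algebra $\Omega$ whose ideals are the subbimodules. For $a=z$ this is clear. For $a\neq z$ the radical of $A(a,z)$ contains a line of $S$, so by (iii) $A(a,z)$ is generated by one element $\beta$. It is thus a quotient of the commutative ring $k[\gamma]\otimes k[\alpha]$. Let $\mathfrak m\supseteq S$ be the radical of $\Omega$. If $\mathfrak m^2\neq0$, then $\mathfrak m^2$ contains a line of $S$, and (iii) gives $\dim\mathfrak m/\mathfrak m^2=1$. Then $\Omega$ is uniserial, which is false. Hence $\mathfrak m^2=0$, and $\mathfrak m=S$ by (iii).

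For $a=z$ we get $e_aNe_aNe_a=0$, and so $Ne_aN=0$ by (ii). For $a\neq z$ we get the basis $\beta,\beta\alpha,\gamma\beta$, and (ii) gives $\alpha^2=\gamma^2=0$. Finally, each $f:z\to a$ satisfies $A(a,z)fA(a,z)\subseteq k\beta\alpha\cap k\gamma\beta=0$, so $f=0$.
\end{proof}

Conversely, let $A$ be any algebra with property (i). All lines in $S$ are ideals, so $A$ is not distributive, and it is representation-infinite by lemma \ref{jans}. It is minimal if and only if \emph{$A/\ell$ is representation-finite for each line $\ell\subset S$}. This is the condition to be checked for the listed algebras.

\begin{lemma}\label{reject}
The listed algebras have property (i). The plane $S$ is spanned by the arms for $\mathsf A$ and $\mathsf B$, by $vu$ and $v\rho u$ for $\mathsf C$ and $\mathsf D$, and by $\beta\alpha$ and $\gamma\beta$ for $\mathsf E$. In the last three families, if a line $\ell\subset S$ contains neither of the two paths and $A/S$ is representation-finite, then so is $A/\ell$.
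\end{lemma}

\begin{proof}
Each non-zero $A(x,y)$ with $(x,y)\neq(a,z)$ is spanned by one path, or by a path and its product with one of the cycles. These paths can all be prolonged to one of the paths named in the lemma. So the socle lies in $A(a,z)$. This space is the named plane, except that for $\mathsf E$ it also contains $\beta\notin S$.

Now let $\ell$ be as stated and put $P=Ae_a/\ell$. Both named paths span $S/\ell$. We claim that $S/\ell$ is the socle of $P$. If $P(x)$ is one-dimensional, it is spanned by a path that can be prolonged to a named one. For $\mathsf C$ and $\mathsf D$ there remains $P(b)$, where each non-zero element generates $\rho u$. For $\mathsf E$ there remain the points of the arm $\beta$. The spaces at these points map injectively to $P(z)$, and $\gamma$ sends $P(z)\setminus(S/\ell)$ to non-zero elements of $S/\ell$. This proves the claim.

Thus $P$ embeds into the injective $A/\ell$-module dual to $e_zA/\ell$. Counting paths gives $\dim Ae_a=\dim e_zA$, so $P$ is injective. An $A/\ell$-module $M$ with $SM\neq0$ admits a map $P\to M$ which is non-zero on the socle, and so has $P$ as a summand. Hence $P$ is the only indecomposable $A/\ell$-module that is not an $A/S$-module.
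\end{proof}

\subsection{Glueing}

\begin{lemma}\label{glue}
The algebras of type 1 are the glued versions of those of type 2.
\end{lemma}

\begin{proof}
Let $A$ have a source $a$ and a sink $z$. Its glued version $A'$ is the subalgebra spanned by $N$, by $e_o=e_a+e_z$ and by the other $e_x$. Every algebra $A'$ of type 1, with distinguished point $o$, arises in this way. Indeed, as $Ne_oN=0$, we can let the radical morphisms out of $o$ start at a new point $a$, and those into $o$ end at a new point $z$, without changing the multiplication in $N$. In either direction property (i) is inherited, with the same plane $S$. So it suffices to compare $A/\ell$ and $A'/\ell$.

An $A'/\ell$-module $M'$ defines an $A/\ell$-module $GM'$ which has $(NM')(o)$ at $z$, has $M'(o)/(NM')(o)$ at $a$, and is unchanged elsewhere. The functor $G$ is additive. Choosing a complement of $(NM')(o)$ shows that $M'$ is the restriction of $GM'$. Conversely, each indecomposable $A/\ell$-module $M$ other than the simple at $z$ has $M(z)\subseteq NM$, and so is the image under $G$ of its restriction. Thus $A/\ell$ is representation-finite if and only if $A'/\ell$ is.
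\end{proof}

\subsection{The line of an ordinary point}

Following \cite{Bo} we call the algebras of types 2 and 3 \emph{suspicious}. Let $A$ be one of them. The opposite algebra is suspicious of the same type, with $a$ and $z$ interchanged. We refer to the parts of proposition \ref{subdivision} simply as (ii) and (iii). By minimality, lemma \ref{jans} takes the following form.

\begin{quote}
(J) The graph of an irredundant family that is not contained in $S$ is a disjoint union of Dynkin diagrams.
\end{quote}

The points $x\neq a,z$ are called \emph{inner}. For these we have $R_x=k[\rho_x]$ with $\rho_x$ nilpotent. We call $x$ \emph{thin} if $\rho_x=0$ and \emph{thick} otherwise. Put
\[
H(x)=A(x,z)A(a,x)\subseteq A(a,z),
\]
and call $x$ \emph{ordinary} if $H(x)\subseteq S$. In type 2 all inner points are ordinary.

Let $x$ be ordinary. From $H(x)N=0=NH(x)$ and (ii) we obtain
\begin{equation}\label{kill}
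A(a,x)N=0=NA(x,z).
\end{equation}
So the ideal generated by an element of $A(a,x)$ contains only morphisms starting in $a$, and dually. Moreover $A(a,x)$ and $A(x,z)$ are uniserial $R_x$-modules by (iii), and they are faithful by (ii). Hence they are free of rank one. We choose generators $u_x,v_x$, and elements $\bar u_x,\bar v_x$ spanning their socles. Then
\[
\ell(x):=A(x,z)\bar u_x=\bar v_xA(a,x)=v_x(\operatorname{soc}R_x)u_x
\]
is a line in $S$.

\begin{lemma}\label{lines}
Two distinct ordinary points $x,y$ have the same line if and only if $A(x,y)\neq0$ or $A(y,x)\neq0$.
\end{lemma}

\begin{proof}
Let $f\neq0$ lie in the socle of the bimodule $A(x,y)$. Then $fA(a,x)=kfu_x$ is non-zero by (ii) and is annihilated by $\rho_y$. So $fu_x\sim\bar u_y$, and dually $v_yf\sim\bar v_x$. Therefore $v_yfu_x$ spans both lines.

Conversely, suppose that $\ell(x)=\ell(y)=\ell$ and $A(x,y)=A(y,x)=0$. Choose $w\in S\setminus\ell$. None of $\bar u_x,\bar u_y,\bar v_x,\bar v_y$ lies in the ideal generated by $w$ and the other three. The ideal generated by all four meets $A(a,z)$ in $\ell$. So the five morphisms are irredundant. Their graph is $\tilde D_5$, contrary to (J).
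\end{proof}

For thin ordinary points $x,y$, the space $A(x,y)$ has dimension at most one, and a non-zero $f:x\to y$ satisfies $fu_x\sim u_y$ and $v_yf\sim v_x$. So composites of such morphisms are non-zero, and the relation $A(x,y)\neq0$ is a partial order. By lemma \ref{lines}, \emph{the thin ordinary points with a given line form a chain}
\[
x_1\to x_2\to\dots\to x_m.
\]
By this we mean that $A(x_i,x_j)$ is spanned by the composite of the displayed morphisms for $i\leq j$ and is zero for $i>j$.

\begin{lemma}\label{thickordinary}
A thick ordinary point $x$ satisfies $H(x)=A(a,z)$. In particular all ordinary points are thin in type 3.
\end{lemma}

\begin{proof}
Suppose $H(x)\neq A(a,z)$. If $H(x)\neq S$, choose $w\in S\setminus H(x)$. Otherwise $A$ has type 3, and we take $w=\beta$. We show that $u_x,\rho_x,v_x,w$ are irredundant. This contradicts (J), as their graph is a cycle of length four.

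The first three generate only $H(x)$ inside $A(a,z)$, so $w$ is needed. By (\ref{kill}) the ideal generated by $u_x,v_x,w$ meets $R_x$ trivially, so $\rho_x$ is needed. Inside $A(a,x)$ the morphisms $\rho_x,v_x,w$ generate $\rho_xA(a,x)+A(z,x)wR_a$. The second summand is zero if $w\in S$. If $w=\beta$, it is a proper submodule, because multiplication by $A(x,z)$ takes it into $k\gamma\beta\neq H(x)$. As $A(a,x)$ is uniserial, $u_x$ is needed. Dually so is $v_x$.
\end{proof}

\section{Algebras of type 2}

\subsection{The thick point}

In this subsection $A$ is suspicious of type 2.

\begin{lemma}\label{square}
We have $\rho_x^2=0$ for each inner point $x$.
\end{lemma}

\begin{proof}
The full subcategory of $A/S$ on $a,x,z$ is given by arrows $u:a\to x$ and $v:x\to z$ and a loop $\rho$ at $x$. Its relations are $\rho^n=0$, where $n=\dim R_x$, and $v\rho^iu=0$ for all $i\geq0$. Suppose $n\geq3$. Extend the free $k[\rho]/(\rho^3)$-module on $V$ to
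\[
X=V\oplus\rho V\oplus\rho^2V\oplus ke,
\]
where $\rho e$ spans $\rho^2L_1$. Put
\[
U=\rho^2L_2\oplus ke,\qquad W=L_3\oplus\rho L_4\oplus\rho^2V\oplus ke.
\]
Then $\rho^iU\subseteq W$ for all $i$, so $U\to X\to X/W$ is a module over the subcategory. The four lines reappear in the plane $\rho^2X$ as $\rho U$, $U\cap\rho^2X$, $\rho^2W$ and $\rho^2(\rho^{-1}W)$. So $A/S$ is representation-infinite, a contradiction.
\end{proof}

We can now describe $A$ by linear maps between subspaces of $S$. For a thin point $x$ we have $H(x)=\ell(x)$. For a thick point we have $H(x)=S$ and $\dim A(a,x)=2$, by lemmas \ref{thickordinary} and \ref{square}. In both cases multiplication by $v_x$ is a bijection $A(a,x)\to H(x)$, and we identify these spaces. The module $Ae_a$, which is faithful by (ii), becomes a representation $H$ with the spaces $H(a)=k$, $H(x)\subseteq S$ and $H(z)=S$.

If $x$ is thick, $\rho_x$ acts on $S$ with kernel and image $\ell(x)$. For inner $x$ and any $f:x\to y$, we have $v_yf=v_xc$ for some $c\in R_x$, where $v_z=1$. This says:
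\begin{equation}\label{model}
\mbox{each morphism $x\to y$ acts on $H(x)$ like an element of $R_x$.}
\end{equation}

\begin{lemma}\label{thick}
Let $b$ be a thick point.
\begin{itemize}
\item[(a)] If $y$ is thin and $\ell(y)=\ell(b)$, then $A(y,b)\neq0$ and $A(b,y)\neq0$.
\item[(b)] There is no other thick point.
\item[(c)] All inner points with a line different from $\ell(b)$ have the same line.
\end{itemize}
\end{lemma}

\begin{proof}
We first show that no inner point $y\neq b$ satisfies one of the conditions
\begin{itemize}
\item[(I)] $y$ is thin, $A(y,b)\neq0$ and $A(b,y)=0$;
\item[(II)] $y$ is thick and $\dim A(y,b)=2$.
\end{itemize}
In both cases $\ell(y)=\ell(b)$ by lemma \ref{lines}. Write $\rho=\rho_b$ and $R=k[\rho]$. Identify the free $R$-module $S=H(b)$ with $R$, and $H(a)$ with $k\cdot1\subset R$. In case (I) we have $H(y)=k\rho$. In case (II) we have $H(y)=R$ and $\rho_y\sim\rho$ as operators; moreover $A(y,b)=R$, and $A(b,y)\subseteq k\rho$ because $y$ and $b$ are not isomorphic. By (\ref{model}), every morphism between the points $a,y,b,z$ acts on $H$ as multiplication by an element $c\in R$. This element is unique, except that for morphisms out of $y$ in case (I) it is only unique modulo $\rho$.

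Put $X=V\oplus\rho V$ and $W=L_2\oplus\rho L_3$, and define
\[
M(a)=\rho L_1,\quad M(b)=X,\quad M(z)=X/W,\quad
M(y)=\begin{cases}\rho L_4&\mbox{in case (I),}\\ L_4\oplus\rho V&\mbox{in case (II).}\end{cases}
\]
Let each morphism act by its element $c$, followed by the projection if it ends in $z$. This is well defined, because $\rho M(y)=0$ in case (I). The morphisms into $y$ do map into $M(y)$: in case (I) those from $a$ act as zero and there are none from $b$, and in case (II) we have $\rho X\subseteq M(y)$.

So $M$ is a module over the full subcategory on $a,y,b,z$. It is annihilated by $\ell(b)$, since $\rho M(a)=0$. In the plane $\rho X$ we recover $L_1$ as the image of $M(a)$, and $L_2,L_3$ as $\rho W$ and $W\cap\rho X$. If $Z$ is the image of $M(y)$ in $X$, we recover $L_4$ as $Z$ in case (I) and as $\rho Z$ in case (II). Thus $A/\ell(b)$ is representation-infinite, a contradiction.

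Part (a) follows from lemma \ref{lines} and the exclusion of (I) and its dual.

Suppose that $y$ is a second thick point. By (\ref{model}) and the exclusion of (II), the spaces $A(y,b)$ and $A(b,y)$ have dimension at most one. So they are annihilated by $\rho_b$ and $\rho_y$. Consider the family $u_b,u_y,\rho_b,\rho_y,v_b,v_y$. The members other than $u_y$ generate $\rho_yA(a,y)+A(b,y)A(a,b)$ inside $A(a,y)$. This space is annihilated by $\rho_y$ and so does not contain $u_y$. The members other than $\rho_y$ generate $A(b,y)\rho_bA(y,b)=0$ inside $R_y$. By symmetry and duality the family is irredundant. Its graph is a hexagon, contrary to (J). This proves (b).

Finally let $y,y'$ be thin points such that $\ell(b),\ell(y),\ell(y')$ are distinct. By lemma \ref{lines}, the full subcategory of $A/S$ on $a,b,y,y'$ is given by the arrows $u_b,u_y,u_{y'}$ and the loop $\rho$, with the single relation $\rho^2=0$. Its modules in which $u_b$ is the identity are the modules over the algebra of lemma \ref{fork}. This contradiction proves (c).
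\end{proof}

\subsection{The quotients of the first four families}

Consider a sequence of linear maps $M_0\to M_1\to\dots\to M_m$. Its \emph{kernels} are the subspaces $\ker(M_0\to M_i)$ and its \emph{images} are the subspaces $\im(M_i\to M_m)$, for $0<i<m$.

\begin{lemma}\label{path}
Let $M$ and $M'$ be two such sequences. Let $\varphi_0:M_0\to M'_0$ and $\varphi_m:M_m\to M'_m$ commute with the total composites and respect the kernels and the images. Then $\varphi_0,\varphi_m$ extend to a morphism $M\to M'$.
\end{lemma}

\begin{proof}
Let $m>1$. On the image of $M_0$ in $M_1$, the map $\varphi_1$ is induced by $\varphi_0$. Choose a complement $C$ of this image compatible with the chain of all $\ker(M_1\to M_i)$. Let $\varphi_1$ be zero on $C\cap\ker(M_1\to M_m)$. On a complement of this space in $C$, choose $\varphi_1$ as a lift of $\varphi_m$; this is possible because $\varphi_m$ respects the images. The pair $\varphi_1,\varphi_m$ satisfies the assumptions for the shorter sequences, and we conclude by induction.
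\end{proof}

\begin{lemma}\label{AB}
The algebras $\mathsf A(p,q)$ and $\mathsf B(p,q)$ are minimal representation-infinite.
\end{lemma}

\begin{proof}
Fix a line $\ell\subset S$ and $\sigma\in S\setminus\ell$. Modulo $\ell$ each arm is a multiple of $\sigma$. At most one arm lies in $\ell$; we call it exceptional. Attach to an $A/\ell$-module $M$ the map $\sigma:M(a)\to M(z)$ together with the kernels and images of all arms. This functor is full by lemma \ref{path}.

For the arms that are not exceptional, the kernels lie in $\ker\sigma$ and the images contain $\im\sigma$. Choose complements $C$ of $\ker\sigma$ and $C'$ of $\im\sigma$ that are compatible with the kernels and the images of the exceptional arm, if there is one. The data attached to $M$ then split as
\[
(\ker\sigma\to0)\ \oplus\ (C\to\im\sigma)\ \oplus\ (0\to C').
\]
So for an indecomposable $M$ we have $M(z)=0$, or $M(a)=0$, or $\sigma$ is bijective. In the first two cases $M$ is a representation of a Dynkin quiver. In the third case the data amount to one vector space with two chains of subspaces. This space has dimension at most one, which leaves finitely many possibilities.
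\end{proof}

For the next two families we need a lemma from linear algebra. Fix $n,q\geq0$. A \emph{system} is a vector space $X$ with an endomorphism $\rho$ of square zero, a chain
\[
\rho X\subseteq F_1\subseteq\dots\subseteq F_n\subseteq\ker\rho,
\]
and a family $\mathcal G$ of subspaces $U_i,U,W,W_i$ such that
\[
U_1\subseteq\dots\subseteq U_q\subseteq U\cap W,\qquad U+W\subseteq W_1\subseteq\dots\subseteq W_q.
\]

\begin{lemma}\label{systems}
Up to isomorphism only finitely many indecomposable systems satisfy $U\subseteq W$ or $\rho U\subseteq W$.
\end{lemma}

\begin{proof}
We first construct a grading $X=X_-\oplus X_0\oplus X_+$. Put
\[
T=\rho X,\qquad X_+=(T\cap U)+(T\cap W),\qquad Y=\rho^{-1}X_+.
\]
If $\rho U\subseteq W$, then $U\subseteq Y$. So under either assumption the members of $\mathcal G$ not contained in $Y$ form a chain. Choose a complement $X_-$ of $Y$ compatible with this chain. Then $\rho$ is injective on $X_-$, and $T=X_+\oplus\rho X_-$.

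Choose a basis of $X_+$ adapted to the chain $T\cap U_1\subseteq\dots\subseteq T\cap U_q\subseteq T\cap U$ and to $T\cap W$. Each basis vector $e$ lies in $U$ or in $W$. Hence the members of $\mathcal G$ not containing $e$ form a chain. Let $Z_e$ be the largest one, or $0$ if there is none. Extend the coordinate function of $e$ to $T$ by zero on $\rho X_-$. It vanishes on $T\cap Z_e$, so it extends to a linear form $e^*$ on $X$ that vanishes on $Z_e$. The map
\[
\pi:X\to X_+,\qquad \pi(x)=\sum_e e^*(x)e,
\]
is a projection which annihilates $\rho X_-$ and maps each member of $\mathcal G$ into itself. Put $X_0=Y\cap\ker\pi$. Then each member of $\mathcal G$ is the sum of its intersections with $X_-,X_0,X_+$, and
\[
\rho X_-\subseteq X_0,\qquad \rho X_0=X_+,\qquad \rho X_+=0,\qquad F_i=(F_i\cap X_0)\oplus X_+.
\]

Now consider two families of subspaces of $X_0$. The first consists of the $Z\cap X_0$ with $Z\in\mathcal G$. The second consists of the spaces
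\[
\rho(Z\cap X_-)\ \subseteq\ \rho X_-\ \subseteq\ F_i\cap X_0\ \subseteq\ \ker\rho\cap X_0\ \subseteq\ \rho^{-1}Z'\cap X_0
\]
with $Z,Z'\in\mathcal G$. Since $X_-\cong\rho X_-$ and $X_+\cong X_0/(\ker\rho\cap X_0)$, these subspaces determine the system up to isomorphism. A compatible decomposition of $X_0$ decomposes the system. It remains to see that the subspaces represent a poset of finite type.

If $U\subseteq W$, both families are chains and we are done. Let $\rho U\subseteq W$. Then $U\cap X_-=0$, so the $\rho(Z\cap X_-)$ form a chain. Thus each family is totally ordered except for a single pair, given by $U,W$ in the first family and by $\rho^{-1}U,\rho^{-1}W$ in the second. In addition $U\subseteq\rho^{-1}W$. Take the poset defined by these inclusions.

An antichain with four elements would consist of both pairs, which the additional inclusion forbids. Every antichain with three elements contains one of the two pairs. The poset $(1,2,2)$ has four such antichains, but two disjoint pairs in it are contained in at most $2+1$ of them. So neither $(1,1,1,1)$ nor $(1,2,2)$ occurs, and Kleiner's theorem applies.
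\end{proof}

\begin{lemma}\label{CD}
The algebras $\mathsf C(p)$ and $\mathsf D(p,q)$ are minimal representation-infinite.
\end{lemma}

\begin{proof}
By lemma \ref{reject} it is enough to consider modules $M$ annihilated by $vu$ or by $v\rho u$. Put $X=M(b)$, $U=\im u$ and $W=\ker v$, so that $U\subseteq W$ or $\rho U\subseteq W$. Let the $F_i$ be the images and the kernels of the cycle $\rho$. They form a chain between $\rho X$ and $\ker\rho$ because $\rho_1\rho_p=0$. For $\mathsf D(p,q)$ let $K_i$ and $I_i$ be the kernels and the images of the arm $\delta$, and put $U_i=uK_i$ and $W_i=v^{-1}I_i$. For $\mathsf C(p)$ take $q=0$. The relation $\delta=vu$ shows that we obtain a system.

This functor to systems is full. Indeed, let $\varphi:X\to X'$ be a morphism of systems. Using a basis of $M(a)$ adapted to the $K_i$, we lift $\varphi$ along $u$ to a map $M(a)\to M'(a)$ that respects the $K_i$. Dually, $\varphi$ induces a map $M(z)\to M'(z)$ that respects the $I_i$. These two maps commute with $vu=\delta$. Lemma \ref{path} now extends them along the arm, and it extends $\varphi$ along the cycle.

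By lemma \ref{systems} there are only finitely many indecomposables with $M(b)\neq0$. The others live on quivers of type $A_n$.
\end{proof}

\subsection{The suspicious algebras of type 2}

\begin{proposition}\label{type2}
An algebra is suspicious of type 2 if and only if it belongs to one of the families $\mathsf A$, $\mathsf B$, $\mathsf C$, $\mathsf D$.
\end{proposition}

\begin{proof}
One implication follows from lemmas \ref{reject}, \ref{AB} and \ref{CD}. For the other it is enough to show that a suspicious algebra $A$ of type 2 is a quotient of a listed one, because the listed algebras are minimal.

Suppose first that all inner points are thin. The points with a given line form a chain. Together with $u_{x_1}$ and $v_{x_m}$ this chain gives an arm whose composite spans the line. By lemma \ref{lines} there are no morphisms between inner points on different arms. If there are at most two arms, we add arrows $a\to z$, if necessary, to obtain two arms that span $S$. These generate $A$, so $A$ is a quotient of some $\mathsf A(p,q)$.

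If there are at least three arms, they generate $A$. The full subcategory of $A/S$ on the points other than $z$ is the path algebra of a star. By Gabriel's theorem there are exactly three arms, and their lengths are those allowed for $\mathsf B(p,q)$. They span three distinct lines in a plane, so we can rescale them to have sum zero. Thus $A$ is a quotient of $\mathsf B(p,q)$.

Now let $b$ be a thick point; it is unique by lemma \ref{thick}. Let $c_1\to\dots\to c_{p-1}$ be the chain of thin points with line $\ell(b)$, which may be empty. By lemma \ref{thick} and (\ref{model}), each $A(b,c_i)$ is spanned by a morphism acting as $\rho_b$. The spaces $A(c_i,b)$, and $A(c_i,c_j)$ for $i<j$, are spanned by inclusions. So we obtain a cycle
\[
b\to c_1\to\dots\to c_{p-1}\to b
\]
with composite $\rho_b$, which is a loop if $p=1$. Its arrows satisfy $\rho_1\rho_p=0$, because $\rho_b$ annihilates $\ell(b)$. With $u_b$ and $v_b$ they generate all morphisms between $a,b,z$ and the $c_i$. If there is no other point, $A$ is a quotient of $\mathsf C(p)$.

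Otherwise, by lemma \ref{thick}, the other points form a single chain with a line $\ell\neq\ell(b)$. They give an arm $\delta$ spanning $\ell$, and they have no morphisms to or from $b$ and the $c_i$. The element $u\in A(a,b)$ with $v_bu=\delta$ is a generator, since $\delta\notin\ell(b)$. Taking $u_b=u$, we see that $A$ is a quotient of $\mathsf D(p,q)$.
\end{proof}

\section{Algebras of type 3}

\subsection{The three classes of inner points}

In this subsection $A$ is suspicious of type 3, with $\alpha,\beta,\gamma$ as in proposition \ref{subdivision}. Each $w\in A(a,z)\setminus S$ satisfies $w\alpha\sim\beta\alpha$ and $\gamma w\sim\gamma\beta$, and so can serve as $\beta$.

\begin{lemma}\label{cycles}
Each ordinary point $x$ is thin, and exactly one of the spaces $A(x,a)$ and $A(z,x)$ is non-zero. In the first case $A(x,a)$ is spanned by a morphism $g_x$ with $g_xu_x=\alpha$, and we have $v_x\sim\beta g_x$ and $\ell(x)=k\beta\alpha$. In the second case the dual statements hold, and $\ell(x)=k\gamma\beta$.
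\end{lemma}

\begin{proof}
The point is thin by lemma \ref{thickordinary}. By (ii) the map $g\mapsto gu_x$ embeds $A(x,a)$ into $k\alpha$. This gives the assertions for $A(x,a)\neq0$, and dually for $A(z,x)\neq0$. The two cases exclude each other because the lines differ.

Suppose that both spaces vanish, and consider $\alpha,\beta,\gamma,u_x,v_x$. The morphism $\alpha$ does not factor through $x$ or $z$. The morphism $u_x$ does not factor through $z$, and $A(a,x)\alpha=0$. Dual statements hold for $\gamma$ and $v_x$. These four morphisms generate only $S$ inside $A(a,z)$. So the family is irredundant. Its graph is $\tilde D_5$, contrary to (J).
\end{proof}

An inner point $x$ that is not ordinary is called a \emph{bridge point}. For such a point we choose $u_x:a\to x$ and $v_x:x\to z$ with $v_xu_x\notin S$.

\begin{lemma}\label{bridge}
Each bridge point $x$ is thin, $A(a,x)$ has the basis $u_x,u_x\alpha$, and $A(x,z)$ has the basis $v_x,\gamma v_x$. We have $A(x,a)=A(z,x)=0$. The bridge points form a chain, and a non-zero morphism between two of them induces a bijection $A(a,x)\to A(a,y)$.
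\end{lemma}

\begin{proof}
The elements $u_x,u_x\alpha$ are linearly independent, as multiplication by $v_x$ shows. By (iii), $A(a,x)$ is a uniserial module over the commutative ring $k[\rho_x]\otimes k[\alpha]$. The image of this ring in the endomorphisms of $A(a,x)$ is uniserial, so it is generated by $\rho_x$ or by $\alpha$. Hence $A(a,x)$ is cyclic over $R_x$ or over $R_a$.

Suppose that $x$ is thick. Then $A(a,x)$ is cyclic over $R_x$ in any case: if it is cyclic over $R_a$, it is a faithful $R_x$-module of dimension two. So $\alpha$ acts on $A(a,x)$ like some $c\in R_x$. We obtain
\[
v_xc\,A(a,x)=k\beta\alpha,\qquad \gamma v_x\,A(a,x)=k\gamma\beta.
\]
Hence $v_xc$ and $\gamma v_x$ generate incomparable subbimodules of $A(x,z)$, contrary to (iii). So $x$ is thin and $A(a,x)$ is cyclic over $R_a$. This gives the first basis, and the second is dual. It follows that
\begin{equation}\label{notin}
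\beta\alpha\notin kv_xu_x+k\gamma\beta=A(x,z)u_x.
\end{equation}

A non-zero $g:x\to a$ would satisfy $gu_x\sim\alpha$ by (ii). Then $\beta gu_x\sim\beta\alpha$, contrary to (\ref{notin}). So $A(x,a)=0$, and dually $A(z,x)=0$.

For bridge points $x,y$ we have $\dim A(x,y)\leq1$ by (iii). Let $f:x\to y$ be non-zero. Then $fu_x\neq0$ by (ii), and $fu_x\sim u_y\alpha$ is excluded by (\ref{notin}). So $fu_x$ generates $A(a,y)$ over $R_a$, and $f$ induces a bijection. Consequently the relation $A(x,y)\neq0$ is a partial order. If $x$ and $y$ were incomparable, the full subcategory of $A/S$ on $a,x,y$ would be the algebra of lemma \ref{fork}. So the order is total.
\end{proof}

\subsection{The suspicious algebras of type 3}

\begin{proposition}\label{type3}
An algebra is suspicious of type 3 if and only if it belongs to the family $\mathsf E$.
\end{proposition}

\begin{proof}
We first show that $A=\mathsf E(p,q,r)$ is minimal representation-infinite. By lemma \ref{reject} and duality it suffices to consider $A/k\beta\alpha$, which is a string algebra. Apart from its two ends, a string is composed of the complete paths $\alpha^{\pm1},\beta^{\pm1},\gamma^{\pm1}$, and it contains neither $\alpha^{\pm2}$ nor $\gamma^{\pm2}$. A sufficiently long string would therefore contain $\beta\alpha\beta^{-1}$ or $\beta\alpha^{-1}\beta^{-1}$, and hence the zero path $\beta\alpha$ or its inverse. So there are only finitely many strings, and the quotient is representation-finite.

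Conversely, let $A$ be suspicious of type 3. Let $\mathcal X$ and $\mathcal Z$ be the sets of ordinary points with the lines $k\beta\alpha$ and $k\gamma\beta$, and let $\mathcal Y$ be the set of bridge points. By lemmas \ref{lines}, \ref{cycles} and \ref{bridge} these sets are chains, and they partition the inner points.

The chain $\mathcal X$, preceded by $u_x$ for its first point and followed by $g_x$ for its last point, is a cycle at $a$ with composite proportional to $\alpha$. Dually $\mathcal Z$ gives a cycle at $z$ with composite proportional to $\gamma$. The chain $\mathcal Y$ gives a path from $a$ to $z$ whose composite is not in $S$, and we take this composite as $\beta$. If one of the sets is empty, we use $\alpha$, $\gamma$ or $\beta$ itself as an arrow. We have obtained the quiver of some $\mathsf E(p,q,r)$.

By lemmas \ref{cycles} and \ref{bridge} and their duals, the arrows generate all morphisms that start or end in $a$ or $z$, and all morphisms within one chain. There are no morphisms between $\mathcal X$ and $\mathcal Z$, by lemma \ref{lines}. Let $x\in\mathcal X$ and $y\in\mathcal Y$. A morphism $f:x\to y$ is determined by $fu_x$. This element is annihilated by $\alpha$, so it is a multiple of $u_y\alpha=u_yg_xu_x$. Hence $f$ is a multiple of $u_yg_x$. A non-zero $f:y\to x$ would satisfy $fA(a,y)=ku_x$, so $g_xf$ would be a non-zero element of $A(y,a)=0$. The morphisms between $\mathcal Y$ and $\mathcal Z$ are treated dually. So the arrows generate $A$.

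The relation $\alpha_1\alpha_q=0$ is $\alpha^2=0$ for $q=1$, and it follows from (\ref{kill}) for $q>1$. Dually $\gamma_1\gamma_p=0$. Every prolongation of $\gamma_1\beta\alpha_q$ to a morphism $a\to z$ lies in $k\gamma\beta\alpha=0$, so $\gamma_1\beta\alpha_q=0$ by (ii). Thus $A$ is a representation-infinite quotient of $\mathsf E(p,q,r)$, and so is isomorphic to it.
\end{proof}

This completes the proof of theorem \ref{main}.

\begin{thebibliography}{99}

\bibitem{Bautista} R. Bautista, On algebras of strongly unbounded representation type, Comment. Math. Helv. 60 (1985), 392--399.

\bibitem{BGRS} R. Bautista, P. Gabriel, A. V. Roiter, L. Salmer\'on, Representation-finite algebras and multiplicative bases, Invent. Math. 81 (1985), 217--285.

\bibitem{Criterion} K. Bongartz, A criterion for finite representation type, Math. Ann. 269 (1984), 1--12.

\bibitem{Bo} K. Bongartz, On minimal representation-infinite algebras, arXiv:1705.10858.

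\bibitem{BR} M. C. R. Butler, C. M. Ringel, Auslander--Reiten sequences with few middle terms and applications to string algebras, Comm. Algebra 15 (1987), 145--179.

\bibitem{DK} Yu. A. Drozd, V. V. Kirichenko, On quasi-Bass orders, Math. USSR Izv. 6 (1972), 323--365.

\bibitem{Gabriel} P. Gabriel, Unzerlegbare Darstellungen I, Manuscripta Math. 6 (1972), 71--103.

\bibitem{HV} D. Happel, D. Vossieck, Minimal algebras of infinite representation type with preprojective component, Manuscripta Math. 42 (1983), 221--243.

\bibitem{Jans} J. P. Jans, On the indecomposable representations of algebras, Ann. of Math. 66 (1957), 418--429.

\bibitem{Kleiner} M. M. Kleiner, Partially ordered sets of finite type, Zap. Nauchn. Sem. LOMI 28 (1972), 32--41.

\bibitem{Kupisch} H. Kupisch, Symmetrische Algebren mit endlich vielen unzerlegbaren Darstellungen I, J. Reine Angew. Math. 219 (1965), 1--25.

\bibitem{Martinez} R. Mart\'{\i}nez-Villa, Algebras stably equivalent to $l$-hereditary, in: Representation Theory II, Lecture Notes in Math. 832, Springer, 1980, 396--431.

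\bibitem{Mou} K. Mousavand, $\tau$-tilting finiteness of non-distributive algebras and their module varieties, arXiv:1910.02251.

\bibitem{Ringel} C. M. Ringel, The minimal representation-infinite algebras which are special biserial, in: Representations of Algebras and Related Topics, EMS Series of Congress Reports, 2011, 501--560.

\bibitem{Yoshii} T. Yoshii, Note on algebras of strongly unbounded representation type II, Proc. Japan Acad. 32 (1956), 744--747.

\end{thebibliography}

\end{document}
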